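\documentclass[preprint]{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newproof{proof}{Proof}
\newproof{pot1}{Proof of Theorem~\ref{thm_real}}
\newproof{pot2}{Proof of Theorem~\ref{thm_complex}}
\newproof{pot3}{Proof of Theorem~\ref{thm_super}}
\newproof{poc}{Proof of Corollary~\ref{cor_reducible}}

\begin{document}
\begin{frontmatter}

\title{Irreducible counterexamples to the $2n$-conjecture on spectrally arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sign pattern of order $n$ is spectrally arbitrary if every monic real polynomial of degree $n$ is the characteristic polynomial of a matrix in its qualitative class. The $2n$-conjecture asserts that an irreducible pattern with this property has at least $2n$ nonzero entries. We disprove it. For each $n \geq 10^9$ we construct an irreducible spectrally arbitrary Hessenberg pattern with $2n-1$ nonzero entries, which is the least number possible. The same patterns refute the complex version of the conjecture, and each has a superpattern which allows no nilpotent matrix. The construction is reminiscent of a result of Banaji and Rutherford on diagonal scalings of matrices whose bipartite graph is a forest, and uses such a forest to encode a system of equations in a characteristic polynomial.
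\end{abstract}

\end{frontmatter}

\section{Introduction and statement of the main results}

Sign patterns which place no restriction on the spectrum were introduced by Drew, Johnson, Olesky and van den Driessche \cite{DJOD}, and now have a large literature (see the survey \cite{COD}). A central question is how sparse they can be. Britz, McDonald, Olesky and van den Driessche \cite{BMOD} gave irreducible examples of order $n$ with $2n$ nonzero entries, proved that an irreducible example needs at least $2n-1$, and conjectured that $2n$ are always needed. This is the \emph{$2n$-conjecture}.

The conjecture is known for $n \leq 5$ \cite{DeAlba}, for irreducible patterns with $n \leq 7$ \cite{DG}, and for patterns having a row or column with at least $n-1$ nonzero entries \cite{JD}. The earlier work closest to ours is that of Shitov \cite{Shitov1}, who answered a question from \cite{MY} by finding a zero-nonzero pattern of order $708$ with $1415$ nonzero entries which is spectrally arbitrary over $\mathbb{C}$. His pattern is reducible, and the argument depends on dividing the eigenvalues among its diagonal blocks. He explains why it fails over $\mathbb{R}$, and expresses the belief that a real counterexample exists. Here we give counterexamples which are both real and irreducible.

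We need the following terminology for Theorems~\ref{thm_real}~to~\ref{thm_super}.

\begin{definition}[{\bf Sign pattern, qualitative class}]
A sign pattern of order $n$ is an $n \times n$ matrix $S$ with entries in $\{0,1,-1\}$. Its qualitative class $\mathcal{Q}(S)$ consists of the real matrices $A$ with $\mathrm{sign}\,A_{ij} = S_{ij}$ for all $i,j$. We write $\mathcal{Q}_{\mathbb{C}}(S)$ for the set of complex matrices whose nonzero entries are in exactly the same positions as those of $S$. A superpattern of $S$ is a sign pattern obtained by changing some zero entries of $S$.
\end{definition}

\begin{definition}[{\bf Irreducible, spectrally arbitrary}]
A sign pattern $S$ of order $n$ is irreducible if the digraph with an arc $i \to j$ for each $S_{ij} \neq 0$ is strongly connected. It is spectrally arbitrary (resp. spectrally arbitrary over $\mathbb{C}$) if every monic real (resp. complex) polynomial of degree $n$ is the characteristic polynomial of a matrix in $\mathcal{Q}(S)$ (resp. $\mathcal{Q}_{\mathbb{C}}(S)$).
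\end{definition}

For each $n \geq 10^9$ we construct a lower Hessenberg sign pattern $S_n$ of order $n$, and prove:

\begin{thm}
\label{thm_real}
$S_n$ is irreducible, has $2n-1$ nonzero entries, and is spectrally arbitrary.
\end{thm}

\begin{thm}
\label{thm_complex}
$S_n$ is spectrally arbitrary over $\mathbb{C}$.
\end{thm}

\begin{thm}
\label{thm_super}
$S_n$ has a superpattern $S_n'$ with $2n$ nonzero entries such that $\mathcal{Q}_{\mathbb{C}}(S_n')$ contains no nilpotent matrix.
\end{thm}

\begin{rem}
An irreducible spectrally arbitrary pattern of order $n$ has at least $2n-1$ nonzero entries \cite[Theorem~6.2]{BMOD}, and the same holds over $\mathbb{C}$ \cite[Theorem~3]{Shitov3}. So for every $n \geq 10^9$ the minimum is exactly $2n-1$ in both settings.
\end{rem}

\begin{rem}
It was conjectured in \cite{DJOD} that superpatterns of (minimal) spectrally arbitrary patterns are spectrally arbitrary. Shitov \cite{Shitov2} disproved this with a reducible pattern. Theorem~\ref{thm_super} shows that the property can also be lost on passing to a superpattern of an irreducible pattern.
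\end{rem}

If reducible patterns are admitted, the conjectured bound fails by a constant factor.

\begin{cor}
\label{cor_reducible}
For each $n \geq 10^9$ there is a spectrally arbitrary sign pattern of order $n$ with $2n - \lfloor n/10^9 \rfloor$ nonzero entries.
\end{cor}

One step of the construction resembles a result of Banaji and Rutherford \cite[Theorem~6]{BR}. They show that every matrix with the signs of $A$ has the form $DAE$, with $D$ and $E$ positive diagonal, if and only if the bipartite graph of $A$ is a forest. In other words, equations $l_ir_j = u_{ij}$ indexed by the edges of a bipartite graph can be solved for all positive data precisely when the graph is a forest, and each component then retains one free parameter. We arrange that the products $l_ir_j$ arise from pairs of disjoint cycles in a digraph. The free parameters of a forest of stars then act as unknowns, each of which can be used in as many further equations as we wish.

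A pattern with $2n-1$ nonzero entries leaves us, after normalisation, with one equation too many. We choose the other equations so that they have several solutions with the same signs. At one solution the surplus equation holds exactly, which gives a nilpotent matrix. At two others it fails by extremely small amounts of opposite sign. Every other spectrum is then obtained by rescaling it and applying the intermediate value theorem.

\section{Some definitions and basic observations}

\subsection{Polynomials and partial sums}

\begin{notation}
For $v \in \mathbb{C}^n$ put $\|v\| = \max_k |v_k|$, and let $\mathbf{1}$ be the vector of ones. The relative error of $z$ with respect to a nonzero reference value $z^*$ is $|z/z^*-1|$. Square roots are principal values. The coefficient of $y^k$ in $f(y)$ is $[y^k]f$.
\end{notation}

\begin{definition}[{\bf Partial-sum vector}]
If $A \in \mathbb{C}^{n \times n}$ has characteristic polynomial $\lambda^n + c_1\lambda^{n-1} + \cdots + c_n$, its partial-sum vector is the vector $u \in \mathbb{C}^n$ with
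\[
u_k = 1 + c_1 + \cdots + c_k = [y^k]\,\frac{\det(I-yA)}{1-y}\,.
\]
\end{definition}

\begin{rem}[{\bf Rescaling a spectrum}]
\label{remscale}
A matrix is nilpotent if and only if its partial-sum vector is $\mathbf{1}$. Given $f(\lambda) = \lambda^n + c_1\lambda^{n-1} + \cdots + c_n$, define $u^f(t) \in \mathbb{C}^n$ by
\[
u^f_k(t) = 1 + c_1t + \cdots + c_kt^k\,.
\]
If $t \neq 0$ and $A$ has partial-sum vector $u^f(t)$, then $A/t$ has characteristic polynomial $f$. This reduction to a neighbourhood of the nilpotent case also underlies the method of \cite{DJOD}.
\end{rem}

We use a crude form of a standard estimate.

\begin{lemma}
\label{lemcoeff}
If $g(t) = \sum_{j=0}^n g_jt^j$ has complex coefficients, then
\[
\sum_{j=0}^n |g_j| \leq 11^n \max_{0 \leq t \leq 1}|g(t)|\,.
\]
\end{lemma}
\begin{proof}
By Lagrange interpolation, $g(t) = \sum_{k=0}^n g(k/n)\prod_{i \neq k}\frac{nt-i}{k-i}$, where $i$ ranges over $\{0, \ldots, n\}$. The moduli of the coefficients of the $k$th product sum to at most $(2n)^n/(k!\,(n-k)!)$. Summing over $k$ gives $(4n)^n/n! \leq (4e)^n \leq 11^n$.
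\qquad \qed \end{proof}

\subsection{Interval matrices}

\begin{definition}[{\bf Interval matrix}]
An interval is a set $J = [i,j] = \{i, \ldots, j\}$ with $1 \leq i \leq j \leq n$, and its length is $|J| = j-i+1$. Given a set $\mathcal{I}$ of intervals with weights $z_J \in \mathbb{C}$, the associated interval matrix $H$ has $H_{i,i+1} = 1$ for $1 \leq i < n$, has $H_{ji} = -z_{[i,j]}$ for $[i,j] \in \mathcal{I}$, and is zero elsewhere.
\end{definition}

If all weights are nonzero, then $H$ has $n-1+|\mathcal{I}|$ nonzero entries.

\begin{lemma}
\label{lemdet}
For an interval matrix $H$,
\[
\det(I-yH) = \sum_{\mathcal{F}} \prod_{J \in \mathcal{F}} z_Jy^{|J|}\,,
\]
where $\mathcal{F}$ runs over all subsets of $\mathcal{I}$, including the empty one, whose members are pairwise disjoint.
\end{lemma}
\begin{proof}
The usual expansion of $\det(I-yH)$ is a sum over sets of vertex-disjoint cycles in the digraph of $H$. A cycle of length $k$ whose entries have product $p$ contributes the factor $-py^k$. Here the cycles are $i \to i+1 \to \cdots \to j \to i$ for $[i,j] \in \mathcal{I}$, with $p = -z_{[i,j]}$.
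\qquad \qed \end{proof}

\begin{example}
Give $[n,n]$ weight $-1$, and $[1,k]$ weight $z_k$ for $k = 1, \ldots, n$, where $n \geq 2$. Then
\[
\det(I-yH) = (1-y)(1 + z_1y + \cdots + z_{n-1}y^{n-1}) + z_ny^n\,,
\]
so the partial-sum vector is $(z_1, \ldots, z_n)$. By Remark~\ref{remscale}, the pattern with all $z_k > 0$ is spectrally arbitrary. It has $2n$ nonzero entries and is of the kind studied in \cite{BMOD}. In $S_n$ most partial sums will again have a weight of their own, but $O(\log n)$ of them will not.
\end{example}

\section{Preliminary results}

From now on fix $n \geq 10^9$, and put
\[
m = \lceil \log_2 n \rceil + 6\,, \qquad s = m+6\,.
\]
Then
\begin{equation}
\label{eqsizes}
2^{m-1} \geq 32n \qquad \mbox{and} \qquad n \geq 300s^4\,.
\end{equation}
For the second inequality, either $s = 42$ and $300s^4 < 10^9$, or $s \geq 43$ and $300s^4 < 2^{s-13} < n$.

\subsection{A system whose solutions have the same order}

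Put $P_0 = 1$, and consider the following $s$ equations in the $s$ unknowns $P_1, P_2, P_3$, $N_0, \ldots, N_m$, $X$, $Y$:
\begin{align}
P_1/P_0 + P_0/N_0 &= 1\,, \label{S1}\\
P_{i+1}/P_i + N_i/P_0 &= 1 \qquad (i = 0,1,2)\,, \label{S2}\\
N_{i+1}/N_i + N_i/P_0 &= 1 \qquad (i = 0, \ldots, m-1)\,, \label{S3}\\
X/P_3 + P_2/X &= 1\,, \label{S4}\\
Y/N_3 + N_2/Y &= 1\,. \label{S5}
\end{align}
Each left-hand side is a sum of two quotients with different numerators, and no quotient has the same symbol as numerator and denominator. For each $\sigma = (\sigma_1, \sigma_2) \in \{1,-1\}^2$ there is a solution with
\begin{equation}
\label{eqnominal}
\begin{gathered}
(P_0,P_1,P_2,P_3) = (1,2,6,42) = -(N_0,N_1,N_2,N_3)\,,\\
X = 21 + \sigma_1\sqrt{189}\,, \qquad Y = -21-\sigma_2\sqrt{189}\,.
\end{gathered}
\end{equation}
Here $21 \pm \sqrt{189}$ are approximately $34.75$ and $7.25$. Depending on $\sigma$, the sum $X+Y$ is positive, zero or negative.

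\begin{rem}
The numbers $1-N_i$ form Sylvester's sequence $2, 3, 7, 43, \ldots$, which grows doubly exponentially. The use of elementary equations whose unknowns keep a fixed total order is familiar from Shor's proof of Mn\"ev's universality theorem \cite{Shor}.
\end{rem}

\begin{notation}[{\bf The perturbed system}]
Write $x_0 = P_0 = 1$, and list the unknowns, in the order given above, as $x_1, \ldots, x_s$. The perturbed system is obtained by multiplying each of the $2s$ quotients in (\ref{S1})--(\ref{S5}) by its own complex factor. The vector $\Theta$ of these factors is assumed to satisfy $\|\Theta - \mathbf{1}\| < 10^{-6}$.
\end{notation}

\begin{lemma}
\label{lemsystem}
For each $\sigma$ the perturbed system has a solution which is holomorphic in $\Theta$, is real for real $\Theta$, and satisfies (\ref{eqnominal}) at $\Theta = \mathbf{1}$. Moreover:
\begin{enumerate}
\item $|X|, |Y| \leq 36$ and $|N_m| \geq 100 \cdot 2^{32n}$.
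\item The members of the list $\frac12, x_0, \ldots, x_s$ are nonzero, and any two different members $\xi, \xi'$ satisfy $|\xi/\xi' - 1| \geq 1/10$.
\item If $\Theta$ is real then
\[
N_m < \cdots < N_3 < Y < N_2 < N_1 < N_0 < 0
\]
and $\frac12 < P_0 < P_1 < P_2 < X < P_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Relative errors are taken with respect to (\ref{eqnominal}). The first two perturbed equations are $\theta_1P_1 + \theta_2/N_0 = 1$ and $\theta_3P_1 + \theta_4N_0 = 1$. Eliminating $P_1$ gives a quadratic for $N_0$, and we take the root
\[
N_0 = \frac{\theta_1-\theta_3-\sqrt{(\theta_1-\theta_3)^2 + 4\theta_1\theta_2\theta_3\theta_4}}{2\theta_1\theta_4}\,,
\]
which has relative error at most $10^{-5}$. From here on, $\theta$ and $\theta'$ denote the two factors in whichever equation is being solved. Equations (\ref{S2}) and (\ref{S3}) become
\begin{equation}
\label{eqrec}
P_{i+1} = P_i(1-\theta'N_i)/\theta\,, \qquad N_{i+1} = N_i(1-\theta'N_i)/\theta\,.
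\end{equation}
The reference value of $N_i$ is negative, so there is no cancellation in $1-\theta'N_i$, and each of the first three steps at most triples our bound on the relative error. Thus $P_i$ and $N_i$ have relative error at most $3 \cdot 10^{-4}$ for $i \leq 3$. We solve (\ref{S4}) and (\ref{S5}) by
\begin{align*}
X &= \frac{P_3}{2\theta}\left(1+\sigma_1\sqrt{1-4\theta\theta'P_2/P_3}\right),\\
Y &= \frac{N_3}{2\theta}\left(1+\sigma_2\sqrt{1-4\theta\theta'N_2/N_3}\right).
\end{align*}
Both radicands are within $4 \cdot 10^{-4}$ of $3/7$, so $X$ and $Y$ have relative error less than $10^{-2}$. All of these formulae are holomorphic in $\Theta$ and real for real $\Theta$.

(1) The bounds on $X$ and $Y$ follow. As $|N_3| \geq 40$, (\ref{eqrec}) gives inductively
\begin{equation}
\label{eqgrowth}
|N_{i+1}| \geq |N_i|^2/2 \geq 20|N_i| \qquad (i \geq 3)\,.
\end{equation}
Hence $|N_m| \geq 2 \cdot 20^{2^{m-3}} \geq 100 \cdot 2^{2^{m-1}}$, and we apply (\ref{eqsizes}).

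(2) Suppose neither member is an $N_i$ with $i \geq 4$. The ratio of their reference values is then negative, or positive and outside $(5/6, 6/5)$. With respect to this ratio, $\xi/\xi'$ has relative error at most $0.03$, which gives the claim. In the remaining cases (\ref{eqgrowth}) shows that one of $|\xi|, |\xi'|$ is at least ten times the other.

(3) This follows from the error bounds and (\ref{eqgrowth}), since by (\ref{eqrec}) all the $N_i$ are negative.
\qquad \qed \end{proof}

\subsection{The intervals}

Call the left-hand sides of (\ref{S1})--(\ref{S5}) expressions $1, \ldots, s$, and let expression $s+1$ be
\[
X/N_m + Y/N_m\,.
\]
These contain $2s+2$ quotients in all, where occurrences in different expressions are regarded as different quotients.

\begin{definition}[{\bf Left and right lengths}]
\label{deflengths}
Put
\[
e_i = 10(i+3si^2) \quad (0 \leq i \leq s)\,, \qquad E = e_s\,, \qquad k_\nu = 3E\nu \quad (1 \leq \nu \leq s)\,.
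\]
Let $\kappa = k_{s+1}$ be whichever of $3E(s+1)$ and $3E(s+1)+1$ has the parity of $n$, and put
\[
a = (n-\kappa)/2\,, \qquad b = a+\kappa = n-a\,.
\]
For a quotient $q = x_i/x_j$ in expression $\nu$, define
\[
\rho(q) = k_\nu - e_i\,, \qquad \gamma(q) = \rho(q) + e_j\,.
\]
The sets of left and right lengths are
\[
\mathcal{L} = \{e_0, \ldots, e_s\} \cup \{a-2,a\}\,, \qquad \mathcal{R} = \{0,1,2,5,\kappa\} \cup \{\rho(q)\colon q \mbox{ a quotient}\}\,.
\]
The degree of a pair in $\mathcal{L} \times \mathcal{R}$ is the sum of its two members.
\end{definition}

By (\ref{eqsizes}), $3\kappa + 2E + 4 < (9s+12)E \leq 300s^4 \leq n$, and so
\begin{equation}
\label{eqa}
a-2 > \kappa + E\,.
\end{equation}

\begin{definition}[{\bf Constrained and free degrees}]
The constrained degrees are the numbers $\gamma(q)$, the numbers $k_1, \ldots, k_{s+1}$, and
\[
1,\quad 2,\quad a,\quad a+3,\quad a+5,\quad b,\quad n\,.
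\]
All other members of $\{1, \ldots, n\}$ are free degrees.
\end{definition}

\begin{lemma}
\label{lemdegrees}
The $2s+7$ listed right lengths are distinct, as are the $3s+10$ listed constrained degrees. Every pair in $\mathcal{L} \times \mathcal{R}$ has degree at most $b$. Different pairs have different degrees, with only these exceptions:
\begin{enumerate}
\item The pairs of degree $k_\nu$ are $(e_i, \rho(q))$ for the two quotients $q = x_i/x_j$ in expression $\nu$, together with $(0,\kappa)$ if $\nu = s+1$.
\item The pairs of degree $a$ are $(a,0)$ and $(a-2,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dividing $(e_i+e_j)/10$ by $3s$ gives quotient $i^2+j^2$ and remainder $i+j$, and these determine $\{i,j\}$. Hence the differences $e_j - e_i$ with $i \neq j$ are nonzero and distinct.

Let $\mathcal{R}_0 = \{0,1,2,5\}$. For $1 \leq \nu \leq s+1$, let $\mathcal{R}_\nu$ consist of the numbers $\rho(q)$ from expression $\nu$, together with $\kappa = k_{s+1} - e_0$ if $\nu = s+1$. The members of $\mathcal{R}_\nu$ have the form $k_\nu - e_i$, each with a different $i$. So they differ from each other by nonzero multiples of $10$, and from all other right lengths by more than $E$. Thus the right lengths are distinct, the largest is $\kappa$, and the only two which differ by $2$ are $0$ and $2$.

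Consider first the pairs whose left length is some $e_j$. Those with right length in $\mathcal{R}_0$ have distinct degrees, because $10$ divides every $e_j$, and these degrees are at most $E+5$. Those with right length in $\mathcal{R}_\nu$, $\nu \geq 1$, have degrees $k_\nu + e_j - e_i$, which lie between $k_\nu - E$ and $k_\nu + E$. The pairs with $i = j$ have degree $k_\nu$, and the others have distinct degrees different from $k_\nu$. The $s+2$ ranges just described are disjoint, and by (\ref{eqa}) they lie below $a-2$.

The pairs with left length $a-2$ or $a$ have degrees between $a-2$ and $a+\kappa = b$. Two of them share a degree only if their right lengths differ by $2$, which gives the second exception.

Finally, $\gamma(q)$ is the degree of $(e_j, \rho(q))$, where $q = x_i/x_j$ and $i \neq j$. So the $\gamma(q)$ are distinct from each other, from the $k_\nu$, and from $1$ and $2$. All these numbers are less than $a$, and $a+5 < b < n$.
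\qquad \qed \end{proof}

\begin{definition}[{\bf The set $\mathcal{I}_n$}]
\label{defintervals}
$\mathcal{I}_n$ consists of the following intervals, with weights named as shown.
\begin{center}
\begin{tabular}{llll}
type & interval & range & weight\\
\hline
loop & $[n,n]$ & & $-1$\\
tail & $[a+1,n]$ & & $w$\\
outer & $[a+1-i,\,a]$ & $i \in \{a-2,a\}$ & $l_i$\\
inner & $[a+2-e_i,\,a+1]$ & $1 \leq i \leq s$ & $l_{e_i} = x_i$\\
right & $[a+2,\,a+1+j]$ & $j \in \mathcal{R}\backslash\{0\}$ & $r_j$\\
central & $C_k$ & $k$ a free degree & $\mu_k$
\end{tabular}
\end{center}
Here $C_k = [a+3-k,\,a+2]$ for $3 \leq k \leq a+2$, and $C_k = [1,k]$ for $a+2 < k < n$. We also put $l_0 = r_0 = 1$.
\end{definition}

The subscript on each weight $l_i$, $r_j$ or $\mu_k$ is the length of its interval.

\begin{lemma}
\label{lemcount}
An interval matrix on $\mathcal{I}_n$ with nonzero weights is irreducible and has $2n-1$ nonzero entries.
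\end{lemma}
\begin{proof}
The listed intervals are distinct. By Lemma~\ref{lemdegrees} there are $n-(3s+10)$ central intervals and $1+1+2+s+(2s+6) = 3s+10$ others. So $|\mathcal{I}_n| = n$. The digraph contains the path $1 \to 2 \to \cdots \to n$, the arc $n \to a+1$, and, since $n-1$ is free, the arc $n-1 \to 1$. It is therefore strongly connected.
\qquad \qed \end{proof}

\begin{lemma}
\label{lempartial}
The partial-sum vector $u$ of an interval matrix on $\mathcal{I}_n$, weighted as in Definition~\ref{defintervals}, is given by
\begin{equation}
\label{eqpartial}
u_k = \mu_k + \tau_k + \sum_{\substack{(i,j) \in \mathcal{L} \times \mathcal{R}\\ i+j = k}} l_ir_j\,,
\end{equation}
where $\mu_k = 0$ if there is no central interval of length $k$, and
\[
\tau_k = \left\{\begin{array}{ll}
0 & \mbox{if } k < b\,,\\
w & \mbox{if } b \leq k < n-2\,,\\
w(1+l_{a-2}) & \mbox{if } k = n-2 \mbox{ or } k = n-1\,,\\
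w(1+l_{a-2}+l_a) & \mbox{if } k = n\,.
\end{array}\right.
\]
The same holds if further intervals $C_k$ are added, with weights $\mu_k$.
\end{lemma}
\begin{proof}
Every outer or inner interval contains $a$, and every right interval contains $a+2$. Each outer or inner interval is disjoint from each right interval. A central interval contains $a$, $a+1$ and $a+2$, so it meets every interval except the loop. The tail meets every interval except the two outer ones, and the loop meets only the tail. Lemma~\ref{lemdet} now gives
\[
\det(I-yH) = (1-y)(LR+M) + wy^b(1+l_{a-2}y^{a-2}+l_ay^a)\,,
\]
where $L = \sum_{i \in \mathcal{L}} l_iy^i$, $R = \sum_{j \in \mathcal{R}} r_jy^j$ and $M = \sum_k \mu_ky^k$. Divide by $1-y$ and compare coefficients.
\qquad \qed \end{proof}

\subsection{Solving for the weights}

Suppose $u$ is prescribed. At a free degree, (\ref{eqpartial}) just determines $\mu_k$. By Lemma~\ref{lemdegrees}, the equations at the constrained degrees are as follows. For each quotient $q = x_i/x_j$,
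\begin{equation}
\label{eqcopy}
x_jr_{\rho(q)} = u_{\gamma(q)}\,.
\end{equation}
If expression $\nu \leq s$ has quotients $q, q'$ with numerators $x_i, x_{i'}$, then
\begin{equation}
\label{eqsum}
x_ir_{\rho(q)} + x_{i'}r_{\rho(q')} = u_{k_\nu}\,.
\end{equation}
The seven degrees $1, 2, a, a+3, a+5, b, n$ give
\begin{equation}
\label{eqbase}
\begin{gathered}
r_1 = u_1\,, \qquad r_2 = u_2\,, \qquad l_a + l_{a-2}r_2 = u_a\,,\\
l_{a-2}r_5 = u_{a+3}\,, \qquad l_ar_5 = u_{a+5}\,,\\
l_ar_\kappa + w = u_b\,, \qquad w(1+l_{a-2}+l_a) = u_n\,.
\end{gathered}
\end{equation}
Lastly, if $q_X, q_Y$ are the two quotients in expression $s+1$, then
\begin{equation}
\label{eqsurplus}
r_\kappa + Xr_{\rho(q_X)} + Yr_{\rho(q_Y)} = u_\kappa\,.
\end{equation}
We solve all of these except (\ref{eqsurplus}), which is the surplus equation.

\begin{rem}[{\bf The forest}]
Join $i \in \mathcal{L}$ to $j \in \mathcal{R}$ whenever one of the equations above has the form $l_ir_j = u_{i+j}$. The resulting bipartite graph is a forest of stars, centred at the left lengths $e_0, \ldots, e_s$ and the right length $5$. As in \cite{BR}, these equations therefore impose no condition on $u$, and are solved leaf by leaf from the values at the centres. In particular (\ref{eqcopy}) gives $r_{\rho(q)} = u_{\gamma(q)}/x_j$. This turns (\ref{eqsum}) into the perturbed system, with factors $u_{\gamma(q)}/u_{k_\nu}$.
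\end{rem}

With $\omega = u_{a+3}/u_{a+5}$, the equations (\ref{eqbase}) are solved by $r_1 = u_1$, $r_2 = u_2$ and
\begin{equation}
\label{eqbasesol}
\begin{gathered}
l_a = \frac{u_a}{1+\omega u_2}\,, \qquad l_{a-2} = \omega l_a\,, \qquad r_5 = \frac{u_{a+5}}{l_a}\,,\\
w = \frac{u_n}{1+l_{a-2}+l_a}\,, \qquad r_\kappa = \frac{u_b-w}{l_a}\,.
\end{gathered}
\end{equation}
At $u = \mathbf{1}$ we have $l_a = l_{a-2} = w = \frac12$, $r_5 = 2$ and $r_1 = r_2 = r_\kappa = 1$.

\begin{definition}
With $r_\kappa$ given by (\ref{eqbasesol}), define $\Phi(u) = r_\kappa - u_\kappa$. Let
\[
\mathcal{D} = \{u \in \mathbb{C}^n\colon \|u-\mathbf{1}\| < 10^{-7}\}\,.
\]
\end{definition}

\begin{lemma}
\label{lembase}
On $\mathcal{D}$, the seven weights solving (\ref{eqbase}) have relative error less than $10^{-6}$ with respect to their values at $\mathbf{1}$. If $\mathbf{1}+v \in \mathcal{D}$, then
\[
|\Phi(\mathbf{1}+v) - \Lambda(v)| \leq 2 \cdot 10^4\|v\|^2\,,
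\]
where
\[
\Lambda(v) = \tfrac14 v_2 - v_\kappa - \tfrac12 v_a + \tfrac12 v_{a+3} - \tfrac12 v_{a+5} + 2v_b - v_n\,.
\]
\end{lemma}
\begin{proof}
Suppose first only that $\|u-\mathbf{1}\| \leq 10^{-2}$. Working through (\ref{eqbasesol}), the relative errors of $\omega$, $l_a$, $l_{a-2}$, $r_5$, $w$, $r_\kappa$ are at most $0.021$, $0.03$, $0.052$, $0.042$, $0.032$, $0.09$ respectively. So these functions are holomorphic on this larger polydisc, and $|\Phi| \leq 1$ there.

Now restrict to complex lines through $\mathbf{1}$. By the Schwarz lemma, the relative errors at $\mathbf{1}+v$ are at most $10\|v\|$, which proves the first claim. By Cauchy's estimates, the terms of order at least two in the Taylor series of $\Phi$ contribute at most $\sum_{k \geq 2}(100\|v\|)^k \leq 2 \cdot 10^4\|v\|^2$.

We have $\Phi(\mathbf{1}) = 0$, so it remains to find the linear term. The derivatives at $\mathbf{1}$ in the direction $v$ are
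\begin{align*}
\dot\omega &= v_{a+3}-v_{a+5}\,, & \dot l_a &= \tfrac12 v_a - \tfrac14(\dot\omega + v_2)\,,\\
\dot l_a + \dot l_{a-2} &= v_a - \tfrac12 v_2\,, & \dot w &= \tfrac12 v_n - \tfrac14 v_a + \tfrac18 v_2\,.
\end{align*}
Hence $\dot r_\kappa - v_\kappa = 2(v_b - \dot w - \dot l_a) - v_\kappa = \Lambda(v)$.
\qquad \qed \end{proof}

\begin{definition}[{\bf The matrices $H_\sigma(u)$}]
Let $u \in \mathcal{D}$ and $\sigma \in \{1,-1\}^2$. The factors $u_{\gamma(q)}/u_{k_\nu}$ are within $3 \cdot 10^{-7}$ of $1$; let $x_1, \ldots, x_s$ be the corresponding solution from Lemma~\ref{lemsystem}. Define the weights $r_{\rho(q)}$ by (\ref{eqcopy}), the seven weights in (\ref{eqbase}) as above, and the central weights by (\ref{eqpartial}). Let $H_\sigma(u)$ be the resulting interval matrix on $\mathcal{I}_n$, and put
\[
\varepsilon_\sigma(u) = \frac{u_{\gamma(q_X)}X + u_{\gamma(q_Y)}Y}{N_m}\,.
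\]
\end{definition}

\begin{prop}
\label{propsurplus}
The functions $\Phi$ and $\varepsilon_\sigma$ are holomorphic on $\mathcal{D}$ and real at real points. Moreover:
\begin{enumerate}
\item If $\Phi(u) + \varepsilon_\sigma(u) = 0$, then $H_\sigma(u)$ has partial-sum vector $u$.
\item $|\varepsilon_\sigma| \leq 2^{-32n}$ on $\mathcal{D}$.
\item $\varepsilon_\sigma(\mathbf{1})$ is zero if $\sigma_1 = \sigma_2$, and has sign $\sigma_2$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
The first sentence follows from (\ref{eqbasesol}) and Lemma~\ref{lemsystem}. The weights satisfy (\ref{eqpartial}) for all $k \neq \kappa$, and the remaining equation (\ref{eqsurplus}) reads $\Phi + \varepsilon_\sigma = 0$. This gives (1). Claim (2) follows from Lemma~\ref{lemsystem}(1). For (3), we have $\varepsilon_\sigma(\mathbf{1}) = (\sigma_1-\sigma_2)\sqrt{189}/N_m$ with $N_m < 0$.
\qquad \qed \end{proof}

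It is essential that all four choices of $\sigma$ lead to the same sign pattern.

\begin{prop}
\label{propsigns}
For all $\sigma$ and all $u \in \mathcal{D}$, every weight of $H_\sigma(u)$ is nonzero. If $u$ is real, then every weight is real, and its sign depends on neither $u$ nor $\sigma$.
\end{prop}
\begin{proof}
For the weights which are not central, this follows from Lemmas~\ref{lemsystem}~and~\ref{lembase} and from (\ref{eqcopy}).

To treat the central weights, label each left and right length with one of the symbols $\frac12, x_0, \ldots, x_s$:
\begin{itemize}
\item The left length $e_i$ has label $x_i$, while $a-2$ and $a$ have label $\frac12$.
\item The right lengths $0, 1, 2, \kappa$ have label $x_0$, and $5$ has label $\frac12$. If $q = x_i/x_j$, then $\rho(q)$ has label $x_j$.
\end{itemize}
Up to a relative error of $10^{-6}$, each $l_i$ equals its label and each $r_j$ equals the reciprocal of its label. The pairs in $\mathcal{L} \times \mathcal{R}$ whose two members have the same label are
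\[
(0,0),\quad (0,1),\quad (0,2),\quad (0,\kappa),\quad (a-2,5),\quad (a,5)\,,
\]
and $(e_j, \rho(q))$ for $q = x_i/x_j$. None of them has a free degree.

Let $k$ be a free degree. By Lemma~\ref{lemdegrees} there are three cases.

(i) $k < b$ and no pair has degree $k$. Then $\mu_k = u_k$, which is close to $1$.

(ii) $k < b$ and exactly one pair has degree $k$. Its left and right labels $\xi, \xi'$ are different, and
\[
\mu_k = u_k - \zeta\,\xi/\xi' = \zeta\,(u_k/\zeta - \xi/\xi')
\]
for some $\zeta$ with $|\zeta-1| < 3 \cdot 10^{-6}$. Since $|u_k/\zeta - 1| < 10^{-5}$, Lemma~\ref{lemsystem}(2) shows that $\mu_k \neq 0$, and that for real $u$ it has the sign of $1-\xi/\xi'$. This sign is fixed by the ordering in Lemma~\ref{lemsystem}(3).

(iii) $b < k < n$. Then $\mu_k = u_k - \tau_k$, which is within $10^{-5}$ of $\frac12$ or $\frac14$.
\qquad \qed \end{proof}

\begin{definition}[{\bf The pattern $S_n$}]
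$S_n$ is the common sign pattern of the matrices $H_\sigma(u)$ with $u \in \mathcal{D}$ real.
\end{definition}

By Proposition~\ref{propsigns}, $H_\sigma(u) \in \mathcal{Q}_{\mathbb{C}}(S_n)$ for all $u \in \mathcal{D}$.

\subsection{The surplus equation under rescaling}

The equations (\ref{eqbase}) were chosen so that $\Phi$ responds, to first order, to every coefficient of the characteristic polynomial. This gives a lower bound on its variation which is only singly exponentially small in $n$, and which is uniform over all nonzero spectra.

\begin{prop}
\label{proporbit}
Let $f \neq \lambda^n$ be a monic complex polynomial of degree $n$. There exist $T > 0$ and $t_0 \in (0,T]$ such that $u^f(t) \in \mathcal{D}$ for all complex $t$ with $|t| \leq 2T$, and
\[
|\Phi(u^f(t_0))| \geq 2^{-8n}\,.
\]
\end{prop}
\begin{proof}
Write $f = \lambda^n + c_1\lambda^{n-1} + \cdots + c_n$ and $v(t) = u^f(t) - \mathbf{1}$. Put $\delta = 12^{-n}$. As some $c_j$ is nonzero, we can choose $T > 0$ with $\sum_j |c_j|T^j = \delta$. Then $\|v(t)\| \leq \delta$ for $|t| \leq T$, and $\|v(t)\| \leq 2^n\delta < 10^{-7}$ for $|t| \leq 2T$.

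We have $\Lambda(v(t)) = \sum_{j=1}^n \Gamma_jc_jt^j$, where $\Gamma_j$ is the sum of the coefficients of $v_j, \ldots, v_n$ in $\Lambda$. Since $2 < \kappa < a < a+3 < a+5 < b < n$, these sums are
\[
\Gamma_j = \left\{\begin{array}{rl}
-1/4 & \mbox{if } 1 \leq j \leq 2\,,\\
-1/2 & \mbox{if } 2 < j \leq \kappa\,,\\
1/2 & \mbox{if } \kappa < j \leq a \mbox{ or } a+3 < j \leq a+5\,,\\
1 & \mbox{if } a < j \leq a+3 \mbox{ or } a+5 < j \leq b\,,\\
-1 & \mbox{if } b < j \leq n\,.
\end{array}\right.
\]
In particular $|\Gamma_j| \geq 1/4$ for every $j$. Applying Lemma~\ref{lemcoeff} to $t \mapsto \Lambda(v(Tt))$ gives $t_0 \in [0,T]$ with $|\Lambda(v(t_0))| \geq \delta/(4 \cdot 11^n)$. As $v(0) = 0$, we have $t_0 \neq 0$. By Lemma~\ref{lembase},
\[
|\Phi(u^f(t_0))| \geq \frac{1}{4 \cdot 132^n} - \frac{2 \cdot 10^4}{144^n} \geq \frac{1}{8 \cdot 132^n} \geq 2^{-8n}\,,
\]
as required.
\qquad \qed \end{proof}

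\section{Proof of Theorem~\ref{thm_real}}

We recall the statement.

\begin{center}
\fbox{%
\parbox{9cm}{%
{\bf Theorem~\ref{thm_real}.} $S_n$ is irreducible, has $2n-1$ nonzero entries, and is spectrally arbitrary.}}
\end{center}

\begin{pot1}
The first two claims follow from Lemma~\ref{lemcount} and Proposition~\ref{propsigns}. Let $f$ be a monic real polynomial of degree $n$.

{\bf 1.} Suppose $f = \lambda^n$, and take $\sigma = (1,1)$. Then $\Phi(\mathbf{1}) = \varepsilon_\sigma(\mathbf{1}) = 0$. By Proposition~\ref{propsurplus}, the matrix $H_\sigma(\mathbf{1}) \in \mathcal{Q}(S_n)$ has partial-sum vector $\mathbf{1}$, and so is nilpotent.

{\bf 2.} Suppose $f \neq \lambda^n$, and take $t_0$ from Proposition~\ref{proporbit}. By Proposition~\ref{propsurplus}(3) we can choose $\sigma$ so that $\varepsilon_\sigma(\mathbf{1})$ is nonzero and opposite in sign to $\Phi(u^f(t_0))$. The function
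\begin{equation}
\label{eqF}
F(t) = \Phi(u^f(t)) + \varepsilon_\sigma(u^f(t))
\end{equation}
is real and continuous on $[0,t_0]$, and $F(0) = \varepsilon_\sigma(\mathbf{1})$. At $t_0$, the first term has modulus at least $2^{-8n}$ and the second has modulus at most $2^{-32n}$. So $F(t_0)$ has the sign of $\Phi(u^f(t_0))$, and hence $F(t_1) = 0$ for some $t_1 \in (0,t_0)$.

By Proposition~\ref{propsurplus}, the matrix $H = H_\sigma(u^f(t_1)) \in \mathcal{Q}(S_n)$ has partial-sum vector $u^f(t_1)$. Since $t_1 > 0$, the matrix $H/t_1$ also lies in $\mathcal{Q}(S_n)$, and by Remark~\ref{remscale} its characteristic polynomial is $f$.
\qquad \qed \end{pot1}

\begin{poc}
Put $k = \lfloor n/10^9 \rfloor$, and take the direct sum of $k-1$ copies of $S_{10^9}$ and one copy of $S_{n'}$, where $n' = n-(k-1)10^9 \geq 10^9$. It has $2n-k$ nonzero entries. At most one block has odd order, so every monic real polynomial of degree $n$ is a product of monic real polynomials whose degrees are the orders of the blocks. Apply Theorem~\ref{thm_real} to each factor.
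\qquad \qed \end{poc}

\begin{rem}
The Nilpotent-Jacobian method of \cite{DJOD} cannot be used for $S_n$. If $A \in \mathcal{Q}(S_n)$ is nilpotent, then so are the matrices $tDAD^{-1}$, with $t > 0$ and $D$ positive diagonal. These form an $n$-dimensional family in the $(2n-1)$-dimensional set $\mathcal{Q}(S_n)$. So the derivative at $A$ of the map taking a matrix to its characteristic polynomial has rank at most $n-1$.
\end{rem}

\section{Proof of Theorem~\ref{thm_complex}}

Over $\mathbb{C}$, Harnack's inequality takes the place of the intermediate value theorem. We use it in this form: if $h$ is positive and harmonic on the disc $|t| < 2T$, then $h(t) \geq h(0)/3$ for $|t| \leq T$.

\begin{center}
\fbox{%
\parbox{9cm}{%
{\bf Theorem~\ref{thm_complex}.} $S_n$ is spectrally arbitrary over $\mathbb{C}$.}}
\end{center}

\begin{pot2}
The polynomial $\lambda^n$ is covered by Theorem~\ref{thm_real}. Let $f \neq \lambda^n$ be a monic complex polynomial of degree $n$, and take $T$ and $t_0$ from Proposition~\ref{proporbit}. Put $\sigma = (1,-1)$ and define $F$ by (\ref{eqF}). By Lemma~\ref{lembase} and Proposition~\ref{propsurplus}, $F$ is holomorphic with $|F| < 1$ on the disc $|t| < 2T$, and
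\[
0 < |F(0)| \leq 2^{-32n}\,, \qquad |F(t_0)| \geq 2^{-8n} - 2^{-32n} > 2^{-9n}\,.
\]
If $F$ had no zero in the disc, then $-\log|F|$ would be positive and harmonic there. Harnack's inequality would give $|F(t_0)| \leq |F(0)|^{1/3} < 2^{-10n}$, a contradiction. So $F(t_1) = 0$ for some $t_1$ in the disc, and $t_1 \neq 0$ because $F(0) \neq 0$. By Proposition~\ref{propsurplus} and Remark~\ref{remscale}, the matrix $H_\sigma(u^f(t_1))/t_1 \in \mathcal{Q}_{\mathbb{C}}(S_n)$ has characteristic polynomial $f$.
\qquad \qed \end{pot2}

\section{Proof of Theorem~\ref{thm_super}}

Let $\nu$ be the number of the expression on the left of (\ref{S4}). Add the interval $C_{k_\nu}$ to $\mathcal{I}_n$, and let $S_n'$ be the superpattern of $S_n$ with one new nonzero entry, of either sign, in the corresponding position.

\begin{center}
\fbox{%
\parbox{9cm}{%
{\bf Theorem~\ref{thm_super}.} The superpattern $S_n'$ has $2n$ nonzero entries, and $\mathcal{Q}_{\mathbb{C}}(S_n')$ contains no nilpotent matrix.}}
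\end{center}

\begin{pot3}
As $k_\nu$ is constrained, $C_{k_\nu} \notin \mathcal{I}_n$, so there are $2n$ nonzero entries. Suppose $A \in \mathcal{Q}_{\mathbb{C}}(S_n')$ is nilpotent. Divide $A$ by $A_{nn}$, and then apply a diagonal similarity which makes each superdiagonal entry $1$. The result is a nilpotent interval matrix with nonzero weights, whose loop has weight $-1$. By Lemma~\ref{lempartial}, its weights satisfy (\ref{eqcopy})--(\ref{eqsurplus}) with $u = \mathbf{1}$, except that the new weight $\mu \neq 0$ is added to the left of the $\nu$th equation (\ref{eqsum}).

From (\ref{eqbase}) we obtain in turn $l_a = l_{a-2} = \frac12$, $w = \frac12$ and $r_\kappa = 1$. So (\ref{eqcopy}) and (\ref{eqsurplus}) give $X+Y = 0$. By (\ref{eqcopy}) and (\ref{eqsum}), the equations (\ref{S1}), (\ref{S2}), (\ref{S3}) and (\ref{S5}) hold, while
\[
X/P_3 + P_2/X + \mu = 1\,.
\]
Equation (\ref{S1}) and the first equation (\ref{S2}) give $N_0^2 = 1$. Since $P_1 = 1-N_0$ is nonzero, $N_0 = -1$. It follows that $(P_2,P_3) = (6,42) = -(N_2,N_3)$. Substituting $Y = -X$ in (\ref{S5}) now gives $X/P_3 + P_2/X = 1$. Hence $\mu = 0$, a contradiction.
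\qquad \qed \end{pot3}

\section{Conclusions}

For every $n \geq 10^9$, the least number of nonzero entries in an irreducible spectrally arbitrary pattern of order $n$ is $2n-1$, over both $\mathbb{R}$ and $\mathbb{C}$. The count $2n$ is forced if all nearby spectra are to come from the implicit function theorem at one nilpotent matrix. It is not forced in general, because different parts of a qualitative class can share the work: in $S_n$, one solution of the encoded system gives the nilpotent matrix, and two others give every remaining spectrum.

We have not tried to optimise the threshold $10^9$. Together with \cite{DG}, Theorem~\ref{thm_real} places the order of the smallest irreducible real counterexample between $8$ and $10^9$, and it would be interesting to narrow this range. For patterns which may be reducible, Corollary~\ref{cor_reducible} shows that the number of nonzero entries per row can stay bounded away from $2$ as $n$ grows. We do not know the best constant.

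\end{document}
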